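\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\We}{\mathrm{We}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Oldroyd-B fluids in exterior domains]
{Global existence for Oldroyd-B fluids in exterior domains:
A proof by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fang, Hieber and Zi, the Oldroyd-B system in an exterior domain has a unique
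global strong solution for small data and any coupling constant $\alpha\in(0,1)$. We obtain this
solution from one contraction on the whole time axis, without a local theory or a Lyapunov
functional. We also correct one assertion on the pressure in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be an exterior domain. The velocity $u$, the pressure $p$ and the
symmetric elastic stress $\tau$ of an Oldroyd-B fluid \cite{Old58} in $\Omega$ obey
\begin{equation}\label{OB}
\left\{
\begin{aligned}
\Rey\,(\partial_tu+(u\cdot\nabla)u)-(1-\alpha)\Delta u+\nabla p&=\dv\tau
 &&\text{in }\Omega\times(0,\infty),\\
\dv u&=0&&\text{in }\Omega\times(0,\infty),\\
\We\,(\partial_t\tau+(u\cdot\nabla)\tau+g_a(\tau,\nabla u))+\tau&=2\alpha D(u)
 &&\text{in }\Omega\times(0,\infty),\\
u&=0&&\text{on }\partial\Omega\times(0,\infty),\\
(u,\tau)(0)&=(u_0,\tau_0)&&\text{in }\Omega.
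\end{aligned}
\right.
\end{equation}
Here $\Rey,\We>0$ are the Reynolds and Weissenberg numbers, $\alpha\in(0,1)$ is the coupling
constant, $D(u)$ and $W(u)$ are the symmetric and skew parts of $\nabla u$, and
\[
g_a(\tau,\nabla u)=\tau W(u)-W(u)\tau-a\,(D(u)\tau+\tau D(u)),\qquad a\in[-1,1].
\]

In {\em bounded domains}, global strong solutions for small data and small $\alpha$ are due to
Guillop\'e and Saut \cite{GS90}; see \cite{FGO98} for an $L^p$-theory. The restriction on
$\alpha$ was removed by Molinet and Talhouk \cite{MT04}. For the {\em whole space}, where Fourier
methods apply, see Chemin and Masmoudi \cite{CM01} and Zi, Fang and Zhang \cite{ZFZ14}.

In {\em exterior domains}, Hieber, Naito and Shibata \cite{HNS12} treated small $\alpha$, and
Fang, Hieber and Zi \cite{FHZ13} all $\alpha\in(0,1)$. The proof in \cite{FHZ13}, which builds on
\cite{MT04}, is the only one of the latter result known to us. It first constructs a local
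solution. It then derives seven differential inequalities, combines them with successively chosen
weights into a Lyapunov functional, and concludes by continuation.

In this paper we replace these three stages by one application of the contraction principle. To
explain the idea, let $\Rey=\We=1$ and drop the quadratic terms and the data. The usual iteration
computes $\tau=2\alpha(1+\partial_t)^{-1}D(v)$ from a velocity $v$, and then a new velocity from
the Stokes equation with viscosity $1-\alpha$. The energy estimate gives the factor
$\alpha/(1-\alpha)$, which is useless for $\alpha\geq1/2$. We use the {\em total} viscosity
instead, and solve
\[
\partial_tu-\Delta u+\nabla p=\dv(\tau-2\alpha D(v)).
\]
Since $(1+\partial_t)^{-1}-1$ has norm at most one on $L^2(0,\infty)$, the factor is now $\alpha$.
This bound survives when $\partial_t$ is replaced by $\partial_t+v\cdot\nabla$, because the flow
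of $v$ preserves volume (Lemma \ref{key}). Hence every $\alpha<1$ is small enough.

Several ingredients are borrowed. The tensor $\tau-2\alpha D(u)$ underlies the elastic-viscous
stress splitting of numerical rheology \cite{RAB90}. It was used by Molinet and Talhouk
\cite{MT08} for the Newtonian limit, and by Hieber, Nguyen, Niche and Perusato \cite{HNNP26} for
large time asymptotics. Iterations that decouple velocity and stress are well known for steady
flows, see \cite{Ren85} and, for discrete problems, \cite{NS95,BPS01}. From \cite{MT04,FHZ13} we
take the use of $\curl\dv$ and of a div-curl inequality to eliminate the pressure. As in the local
theory of \cite{FHZ13}, we contract in a weak norm on a ball of a strong norm. Lemma \ref{key}
itself is an instance of the firm nonexpansiveness of resolvents of monotone operators. What seems
to be new is the observation that, after the splitting, this property makes the iteration for
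\eqref{OB} contractive globally in time.

To state the result, let $L^2_\sigma(\Omega)$ be the space of solenoidal $L^2$-fields with zero
normal trace and $\hp$ the Helmholtz projection onto it. Let
$V=H^1_0(\Omega)\cap L^2_\sigma(\Omega)$, and let $A=-\hp\Delta$ be the Stokes operator, with
domain $D(A)=H^2(\Omega)\cap V$ carrying the $H^2$-norm. We write $J=[0,\infty)$ and
$u'=\partial_tu$, and usually omit $\Omega$.

\begin{theorem}\label{global}
Let $\Omega\subset\R^3$ be an exterior domain of class $C^3$, and let $\Rey,\We>0$,
$a\in[-1,1]$ and $\alpha\in(0,1)$. There is $\ve_0>0$ such that for all $u_0\in D(A)$ and all
symmetric $\tau_0\in H^2$ with
\[
\|u_0\|_{D(A)}+\|\tau_0\|_{H^2}\leq\ve_0,
\]
problem \eqref{OB} has exactly one solution $(u,\nabla p,\tau)$ with
\begin{gather*}
u\in C_b(J;D(A)),\qquad \nabla u\in L^2(J;H^2),\qquad u'\in L^2(J;V)\cap C_b(J;L^2_\sigma),\\
\tau\in C_b(J;H^2)\cap L^2(J;H^2),\qquad \tau'\in C_b(J;H^1)\cap L^2(J;H^1),\\
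\nabla p\in L^2(J;H^1)\cap C_b(J;L^2).
\end{gather*}
Moreover, $\nabla p\in L^\infty(\delta,\infty;H^1)$ for every $\delta>0$, and also for $\delta=0$
if $u'(0)\in V$.
\end{theorem}

This contains Theorem 1.1 of \cite{FHZ13}, with one necessary correction. That theorem, in the
arXiv version to which we refer, lists $\nabla p\in L^\infty(J;H^1)$ without any compatibility
condition. This clause is not proved there, and Remark \ref{counter} shows that it is false in
general.

\section{Preliminaries}

Put $\ell=(\We/\Rey)^{1/2}$. Passing to the variables $x/\ell$, $t/\We$ and the unknowns
$\We\,u/\ell$, $\We\,p$, $\We\,\tau$, we may and do assume that $\Rey=\We=1$.

We write $(\cdot|\cdot)$ for the inner product of $L^2(\Omega)$ and $L^q(H^k)$ for $L^q(J;H^k)$.
{\em A norm $\|\cdot\|$ without index is that of $L^2(J;L^2)$.} Vectors and matrices carry the
Euclidean norm. Unless stated otherwise, constants $C$ depend only on $\Omega$ and $\alpha$.
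Integration by parts gives
\begin{equation}\label{korn}
\|\nabla v\|_{L^2}=\sqrt2\,\|D(v)\|_{L^2}=\|\curl v\|_{L^2},\qquad v\in V.
\end{equation}
By the inequalities of H\"older and Sobolev we have, for $k=0,1,2$ and $v\in V$,
\begin{equation}\label{prod}
\begin{gathered}
\|fg\|_{H^k}\leq C\|f\|_{H^2}\|g\|_{H^k},\qquad \|fg\|_{L^2}\leq C\|f\|_{H^1}\|g\|_{H^1},\\
\|vg\|_{L^2}\leq\|v\|_{L^6}\|g\|_{L^3}\leq C\|\nabla v\|_{L^2}\|g\|_{H^1}.
\end{gathered}
\end{equation}
We also use the embedding \cite[Chapter 1]{LM72}
\begin{equation}\label{trace}
L^2(J;H^2)\cap H^1(J;L^2)\hookrightarrow C_b(J;H^1).
\end{equation}

Two classical elliptic results are needed. The first is the regularity of the stationary Stokes
problem \cite[Section V.4]{Gal11}. If $m\in\{0,1\}$, $f\in L^2_\sigma\cap H^m$, and $u\in V$
satisfies $(\nabla u|\nabla\varphi)=(f|\varphi)$ for all $\varphi\in V$, then $u\in H^{m+2}$,
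$Au=f$ and
\begin{equation}\label{stat}
\|\nabla u\|_{H^{m+1}}\leq C(\|f\|_{H^m}+\|\nabla u\|_{L^2}).
\end{equation}
The second is Friedrichs' inequality \cite[Theorem 2.9]{ABDG98}. On a bounded $C^{1,1}$-domain, a
field $w$ with $w,\dv w,\curl w\in L^2$ and zero normal trace belongs to $H^1$, and
\begin{equation}\label{fried}
\|w\|_{H^1}\leq C(\|w\|_{L^2}+\|\dv w\|_{L^2}+\|\curl w\|_{L^2}).
\end{equation}
The same holds on $\R^3$ by Plancherel's theorem.

\begin{lemma}\label{ell}
If $u\in D(A)$ and $\curl\Delta u\in L^2$, then $u\in H^3$ and
\[
\|\nabla u\|_{H^2}\leq C(\|\nabla u\|_{L^2}+\|\curl\Delta u\|_{L^2}).
\]
\end{lemma}

\begin{proof}
The field $w=Au\in L^2_\sigma$ differs from $-\Delta u$ by a gradient, so
$\curl w=-\curl\Delta u$. Take a large ball $B$ and $\phi\in C_c^\infty(B)$ with $\phi=1$ near
$\R^3\setminus\Omega$. Applying \eqref{fried} to $\phi w$ on $\Omega\cap B$ and to $(1-\phi)w$ on
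$\R^3$, we get $w\in H^1$ and $\|w\|_{H^1}\leq C(\|w\|_{L^2}+\|\curl w\|_{L^2})$. By \eqref{stat},
$u\in H^3$ and
\[
\|\nabla u\|_{H^2}\leq C(\|\Delta u\|_{L^2}+\|\curl\Delta u\|_{L^2}+\|\nabla u\|_{L^2}).
\]
The term $\|\Delta u\|_{L^2}\leq C\|\nabla u\|_{L^2}^{1/2}\|\nabla u\|_{H^2}^{1/2}$ is absorbed by
Young's inequality.
\end{proof}

Velocities will be measured in the two spaces
\begin{align*}
\E&=\{v\in L^\infty(J;L^2_\sigma)\cap L^2_{\rm loc}(J;V):\ \nabla v\in L^2(J;L^2)\},\\
\X&=\{v\in\E:\ v'\in\E,\ \nabla v\in L^2(J;H^2)\},
\end{align*}
with the norms
\[
\|v\|_\E=\max\{\|v\|_{L^\infty(L^2)},\|\nabla v\|\},\qquad
\|v\|_\X=\max\{\|v\|_\E,\ \|v'\|_\E,\ (1-\alpha)\|\curl\Delta v\|\}.
\]
Lemma \ref{ell} and \eqref{trace}, applied to $\nabla v$, show that $\X\subset C_b(J;D(A))$ and
\begin{equation}\label{X}
\|v\|_{L^\infty(H^2)}+\|\nabla v\|_{L^2(H^2)}\leq C\|v\|_\X.
\end{equation}

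We turn to the two linear problems of the iteration. In both, the exact constants matter.

\begin{proposition}\label{stokes}
Let $u_0\in D(A)$, and let $F\in L^2(J;H^2)\cap H^1(J;L^2)$ be symmetric. Then
\begin{equation}\label{S}
u'+Au=\hp\dv F,\qquad u(0)=u_0,
\end{equation}
has a unique solution $u\in\X$. It satisfies $u'\in C_b(J;L^2_\sigma)\cap L^2(J;V)$ and
\begin{align}
\|u\|_\E&\leq\tfrac1{\sqrt2}\|F\|+\|u_0\|_{L^2},\label{S1}\\
\|u'\|_\E&\leq\tfrac1{\sqrt2}\|F'\|+\|\hp\dv F(0)-Au_0\|_{L^2},\label{S2}\\
\|\curl\Delta u\|&\leq\|\curl\dv F\|+\|\nabla u'\|.\label{S3}
\end{align}
\end{proposition}

\begin{proof}
Let $w_0\in L^2_\sigma$, and let $G\in L^2(J;L^2)$ be symmetric. Lions' theorem
\cite[Chapter 3]{LM72} gives a unique $w\in C(J;L^2_\sigma)\cap L^2_{\rm loc}(J;V)$ with
$w(0)=w_0$ and
\begin{equation}\label{weak}
\tfrac{d}{dt}(w|\varphi)+(\nabla w|\nabla\varphi)=-(G|D(\varphi)),\qquad\varphi\in V.
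\end{equation}
Its energy identity and \eqref{korn} yield
\[
\tfrac d{dt}\|w\|_{L^2}^2+2\|\nabla w\|_{L^2}^2=-2(G|D(w))
\leq\tfrac12\|G\|_{L^2}^2+\|\nabla w\|_{L^2}^2,
\]
so that $\|w\|_\E\leq\frac1{\sqrt2}\|G\|+\|w_0\|_{L^2}$.

By \eqref{trace}, $F\in C_b(J;H^1)$. Choose $G=F'$ and $w_0=\hp\dv F(0)-Au_0$, and put
$u(t)=u_0+\int_0^tw\,ds$. Integrating \eqref{weak} in time, we see that $u$ solves \eqref{weak}
with $G=F$. This proves \eqref{S1}, \eqref{S2} and uniqueness. By \eqref{stat} with $m=0$, we have
$u(t)\in D(A)$, and \eqref{S} holds. Its curl reads $\curl\Delta u=\curl u'-\curl\dv F$. This gives
\eqref{S3} and, by Lemma \ref{ell}, $u\in\X$. Finally,
$\|u'\|_{L^2}^2=-(\nabla u+F|\nabla u')$ is integrable over $J$.
\end{proof}

For $v\in\X$ we introduce the damped transport operator
\[
\TT_v=\partial_t+v\cdot\nabla+1.
\]
The bound for $y-h$ in the next lemma is the heart of the proof.

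\begin{lemma}\label{key}
Let $v\in\X$ and $h,R\in L^2(J;L^2)$, and let $y\in C(J;L^2)$ solve $\TT_vy=h+R$ in the sense of
distributions. Then
\[
\max\{\|y\|_{L^\infty(L^2)},\ \|y\|,\ \|y-h\|\}\leq\|h\|+2\|R\|+\|y(0)\|_{L^2}.
\]
The same holds with $[0,T]$ in place of $J$.
\end{lemma}

\begin{proof}
Extended by zero, $v$ is bounded and solenoidal on $\R^3$, and $\nabla v\in L^2(J;L^\infty)$. Its
flow $X_t$ therefore maps $\Omega$ onto itself and preserves volume, and $(t,x)\mapsto(t,X_t(x))$
is bi-Lipschitz on bounded time intervals. Put $f=h+R$ and $z(t,x)=y(t,X_t(x))$. Changing
variables in the weak formulation, we find $z'+z=f(t,X_t(x))$. We integrate the identity
$\partial_t|z|^2+|z|^2+|z'|^2=|z'+z|^2$ and change variables back to obtain
\begin{equation}\label{id}
\|y(t)\|_{L^2}^2+\int_0^t\big(\|y\|_{L^2}^2+\|y-f\|_{L^2}^2\big)\,ds
=\|y(0)\|_{L^2}^2+\int_0^t\|f\|_{L^2}^2\,ds.
\end{equation}
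It remains to note that $\|f\|\leq\|h\|+\|R\|$ and $\|y-h\|\leq\|y-f\|+\|R\|$.
\end{proof}

\begin{lemma}\label{transport}
For $v\in\X$ and symmetric $\tau_0\in H^2$, the problem
\begin{equation}\label{T}
\TT_v\tau+g_a(\tau,\nabla v)=2\alpha D(v),\qquad\tau(0)=\tau_0,
\end{equation}
has a unique solution $\tau\in C(J;H^2)$, and $\tau$ is symmetric.
\end{lemma}

\begin{proof}
By Sobolev extension, regard $v$ and $\tau_0$ as elements of $L^2_{\rm loc}(J;H^3(\R^3))$ and
$H^2(\R^3)$. On $\R^3$, the equation $y'+v\cdot\nabla y=f$ with $y(0)\in H^2$ and
$f\in L^1(0,T;H^2)$ has a unique solution $y\in C([0,T];H^2)$, and
\[
\|y(t)\|_{H^2}\leq C_{v,T}\Big(\|y(0)\|_{H^2}+\int_0^t\|f\|_{H^2}\,ds\Big),
\]
see \cite[Theorems 3.14 and 3.19]{BCD11}. The linear map $\tau\mapsto\tau+g_a(\tau,\nabla v(t))$
is bounded on $H^2$, with a norm that is locally integrable in $t$. Successive approximation thus
solves \eqref{T} on $\R^3$, and we restrict the solution to $\Omega$. Along the flow $X_t$,
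\eqref{T} is a linear ordinary differential equation, which gives uniqueness in $\Omega$. Since
$\tau^\top$ is also a solution, $\tau$ is symmetric.
\end{proof}

\section{Existence of a Global Fixed Point}

Throughout this section let $0<r\leq1$ and
\begin{equation}\label{small}
\|u_0\|_{H^2}+\|\tau_0\|_{H^2}\leq r^2,\qquad
K=\{v\in\X:\ v(0)=u_0,\ \|v\|_\X\leq r\}.
\end{equation}
By ``small $r$'' we mean that $r$ is below a threshold depending only on $\Omega$ and $\alpha$.
Given $v\in K$, let $\tau$ solve \eqref{T}, put
\begin{equation}\label{F}
F=\tau-2\alpha D(v)-v\otimes v,
\end{equation}
and let $\Phi(v)=u$ be the solution of \eqref{S}. Lemma \ref{stress} below shows that $F$ is
admissible in Proposition \ref{stokes}.

\begin{proposition}\label{fix}
For small $r$, the map $\Phi$ has a unique fixed point in $K$.
\end{proposition}

We first estimate the stress. Time derivatives and differences of solutions of \eqref{T} lead to
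remainders of the same form. By \eqref{prod}, these satisfy, for $\theta\in L^2$ and $w\in V$,
\begin{equation}\label{Q}
\|g_a(\theta,\nabla v)+g_a(\tau,\nabla w)+(w\cdot\nabla)\tau\|_{L^2}
\leq C\big(\|\nabla v\|_{H^2}\|\theta\|_{L^2}+\|\tau\|_{H^2}\|\nabla w\|_{L^2}\big).
\end{equation}

\begin{lemma}\label{stress}
Let $r$ be small and $v\in K$. Then $\tau\in C_b(J;H^2)\cap L^2(J;H^2)$ and
$\tau'\in C_b(J;H^1)\cap L^2(J;H^1)$, with norms at most $Cr$. Moreover,
$F\in L^2(J;H^2)\cap H^1(J;L^2)$ and
\begin{equation}\label{LF}
\|LF\|\leq2\alpha\|LD(v)\|+Cr^2\qquad\text{for }L\in\{\mathrm{Id},\ \partial_t,\ \curl\dv\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be either $\partial_t$ or a differential operator in $x$ of order at most two with constant
coefficients. Applying $L$ to \eqref{T} gives
\begin{equation}\label{LT}
\TT_vL\tau=2\alpha LD(v)+R_L,\qquad R_L=-Lg_a(\tau,\nabla v)-[L,v\cdot\nabla]\tau.
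\end{equation}

If $L$ acts in $x$, then $R_L$ is a linear combination of products $\nabla^iv\,\nabla^j\tau$ with
$i\geq1$ and $i+j\leq3$. Hence $\|R_L\|_{L^2}\leq C\|\nabla v\|_{H^2}\|\tau\|_{H^2}$ by
\eqref{prod}. We apply Lemma \ref{key} on $[0,T]$ to all $L=\partial_x^\beta$, $|\beta|\leq2$, and
use \eqref{X}. For the finite number
$m_T=\|\tau\|_{L^\infty(0,T;H^2)}+\|\tau\|_{L^2(0,T;H^2)}$ this yields
\[
m_T\leq C(r+r\,m_T+r^2).
\]
So $m_T\leq Cr$ for small $r$ and all $T$, and consequently $\|R_L\|\leq Cr^2$.

Next, \eqref{T} and \eqref{prod} show that $\tau'\in C(J;H^1)$ and
\[
\|\tau'(t)\|_{H^1}\leq C\big(\|\tau(t)\|_{H^2}+\|\nabla v(t)\|_{H^1}\big),\qquad t\in J.
\]
This gives the bounds for $\tau'$, and also $\|\tau'(0)\|_{L^2}\leq Cr^2$. By \eqref{Q} with
$(\theta,w)=(\tau',v')$, the estimate $\|R_L\|\leq Cr^2$ holds for $L=\partial_t$ too.

For each of the three operators in \eqref{LF}, Lemma \ref{key} with $y=L\tau$ and
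$h=2\alpha LD(v)$ now gives
\[
\|L(\tau-2\alpha D(v))\|\leq2\alpha\|LD(v)\|+Cr^2.
\]
The assertions on $F$ follow, since by \eqref{prod} and \eqref{X}
\[
\|v\otimes v\|_{L^2(H^2)}+\|(v\otimes v)'\|
\leq C\|v\|_{L^\infty(H^2)}\big(\|\nabla v\|_{L^2(H^1)}+\|\nabla v'\|\big)\leq Cr^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{fix}]
The solution of \eqref{S} with $F=0$ has $\X$-norm at most $Cr^2$, so $K$ is nonempty for small
$r$. By \eqref{X}, weak and weak$^*$ compactness, and lower semicontinuity of the norms, $K$ is
closed in the Banach space $\E$. It suffices to show that $\Phi$ maps $K$ into itself and contracts
the $\E$-norm.

Let $v\in K$ and $u=\Phi(v)$. As $v(0)=u_0$, we have $\|F(0)\|_{H^1}\leq Cr^2$. Inserting
\eqref{LF} into \eqref{S1} and \eqref{S2} and using \eqref{korn}, we obtain
\[
\|u\|_\E\leq\alpha\|\nabla v\|+Cr^2\leq\alpha r+Cr^2,\qquad
\|u'\|_\E\leq\alpha\|\nabla v'\|+Cr^2\leq\alpha r+Cr^2.
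\]
Since $2\dv D(v)=\Delta v$, estimates \eqref{S3} and \eqref{LF} then give
\begin{align*}
(1-\alpha)\|\curl\Delta u\|&\leq\alpha(1-\alpha)\|\curl\Delta v\|+(1-\alpha)\|\nabla u'\|+Cr^2\\
&\leq\alpha r+(1-\alpha)\alpha r+Cr^2.
\end{align*}
Thus $\|u\|_\X\leq\big(1-(1-\alpha)^2\big)r+Cr^2\leq r$ for small $r$, that is, $u\in K$.

Now let $v_1,v_2\in K$, with associated $\tau_i$, $F_i$, $u_i$, and denote differences by a bar, as
in $\bar v=v_1-v_2$. Then $\bar\tau(0)=0$ and
\begin{equation}\label{diff}
\TT_{v_1}\bar\tau=2\alpha D(\bar v)+R,\qquad
R=-g_a(\bar\tau,\nabla v_1)-g_a(\tau_2,\nabla\bar v)-(\bar v\cdot\nabla)\tau_2.
\end{equation}
By \eqref{Q} and Lemmas \ref{stress} and \ref{key},
\[
\|R\|\leq Cr\big(\|\bar\tau\|_{L^\infty(L^2)}+\|\nabla\bar v\|\big)<\infty,\qquad
\|\bar\tau\|_{L^\infty(L^2)}\leq\sqrt2\,\alpha\|\nabla\bar v\|+2\|R\|.
\]
Hence $\|R\|\leq Cr\|\nabla\bar v\|$ for small $r$. By \eqref{prod}, also
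$\|v_1\otimes v_1-v_2\otimes v_2\|\leq Cr\|\nabla\bar v\|$. Using \eqref{S1} and once more Lemma
\ref{key}, we conclude that
\[
\|\bar u\|_\E\leq\tfrac1{\sqrt2}\|\bar F\|
\leq\tfrac1{\sqrt2}\|\bar\tau-2\alpha D(\bar v)\|+Cr\|\nabla\bar v\|
\leq(\alpha+Cr)\|\bar v\|_\E .
\]
Since $\alpha<1$, this is a contraction for small $r$.
\end{proof}

\section{Proof of the Main Theorem}

\noindent{\em Existence.}
Fix a small $r$ and put $\ve_0=r^2$. Let $u$ be the fixed point of Proposition \ref{fix} and $\tau$
the associated stress. Then \eqref{T} is the third equation of \eqref{OB}. Because
$2\hp\dv D(u)=-Au$, equation \eqref{S} becomes
\begin{equation}\label{Pu}
u'+(1-\alpha)Au=\hp f,\qquad f=\dv(\tau-u\otimes u).
\end{equation}
Hence $f+(1-\alpha)\Delta u-u'$ is a gradient $\nabla p$, and $(u,p,\tau)$ solves \eqref{OB}. The
regularity of $u$ and $\tau$ is contained in \eqref{X}, Proposition \ref{stokes} and Lemma
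\ref{stress}. It implies $f\in C_b(J;H^1)\cap L^2(J;H^1)$, and therefore
$\nabla p\in L^2(J;H^1)\cap C_b(J;L^2)$.

\medskip
\noindent{\em The pressure bound.}
By \eqref{prod}, $f'=\dv\tau'-(u'\cdot\nabla)u-(u\cdot\nabla)u'$ lies in $L^2(J;L^2)$. The function
$w=u'$ is a weak solution of $w'+(1-\alpha)Aw=\hp f'$. Let $s\geq0$ be such that $w(s)\in V$, which
is true for almost every $s$. Recall that $A$ is the self-adjoint operator of the form
$(\nabla\cdot|\nabla\cdot)$ on $V$. We test the equation with $\mathbf 1_{[0,n]}(A)w'$ and let
$n\to\infty$ to get
\[
(1-\alpha)\|\nabla w(t)\|_{L^2}^2\leq(1-\alpha)\|\nabla w(s)\|_{L^2}^2+\|f'\|^2,\qquad t\geq s.
\]
So $u'$ is bounded in $H^1$ on $[s,\infty)$, and $(1-\alpha)\curl\Delta u=\curl(u'-f)$ is bounded
in $L^2$ there. Lemma \ref{ell} yields $u\in L^\infty(s,\infty;H^3)$, and thus
$\nabla p\in L^\infty(s,\infty;H^1)$.

\medskip
\noindent{\em Uniqueness.}
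Let $(u_i,\nabla p_i,\tau_i)$, $i=1,2$, be solutions of any size in the stated class with the same
data. Then $u_i\in\X$, and \eqref{diff} holds with $v_i=u_i$. Identity \eqref{id} may be written as
$\frac12\frac d{dt}\|y\|_{L^2}^2+\|y\|_{L^2}^2=(\TT_vy|y)$. We use it for $y=\bar\tau$ and add the
difference of the equations \eqref{Pu}, tested with $2\alpha\bar u$. The terms
$2\alpha(D(\bar u)|\bar\tau)$ cancel, and \eqref{Q} gives
\begin{align*}
\frac d{dt}\Big(\alpha\|\bar u\|_{L^2}^2&+\frac12\|\bar\tau\|_{L^2}^2\Big)
+2\alpha(1-\alpha)\|\nabla\bar u\|_{L^2}^2\\
&\leq2\alpha(u_1\otimes u_1-u_2\otimes u_2|\nabla\bar u)+(R|\bar\tau)\\
&\leq M\|\nabla\bar u\|_{L^2}\big(\|\bar u\|_{L^2}+\|\bar\tau\|_{L^2}\big)
+C\|\nabla u_1\|_{H^2}\|\bar\tau\|_{L^2}^2,
\end{align*}
where $M$ depends on the $L^\infty(H^2)$-norms of the two solutions. The inequalities of Young and
Gronwall imply $\bar u=0$ and $\bar\tau=0$, and then $\nabla p_1=\nabla p_2$. Theorem \ref{global}
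is proved. \qed

\begin{remark}\label{counter}
Smallness of the data alone does not imply $\nabla p\in L^\infty(J;H^1)$. To see this, let
$\Omega\cap B=\{x\in B:x_3>0\}$ for some ball $B$ centred at the origin, and suppose that
$\nabla p\in L^\infty(J;H^1)$ for $\tau_0=0$ and all sufficiently small $u_0\in D(A)$. As
$\nabla p\in C(J;L^2)$, it follows that
\[
\nabla p(0)=(\mathrm{Id}-\hp)\big((1-\alpha)\Delta u_0-(u_0\cdot\nabla)u_0\big)\in H^1 .
\]
Subtracting the same expression for $-u_0$, we see that $(\mathrm{Id}-\hp)\Delta$ maps $D(A)$ into
$H^1$. It is bounded by the closed graph theorem. Since $\hp\Delta u_0$ has zero normal trace, we
obtain, with the unit normal $\nu$,
\begin{equation}\label{false}
\|\nu\cdot\Delta u_0\|_{L^2(\partial\Omega)}\leq C\|u_0\|_{H^2},\qquad u_0\in D(A)\cap H^3.
\end{equation}
Choose $\chi\in C_c^\infty(B)$ with $\partial_1\chi(0)\neq0$, and put $\psi=x_3^2\chi$ and
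$w=(\partial_3\psi,0,-\partial_1\psi)$. Then $\dv w=0$, and on $\{x_3=0\}$ we have $w=0$ and
$\Delta w_3=-2\partial_1\chi$. For $u_0(x)=w(kx)$ with $k\geq1$, the left side of \eqref{false}
equals $ck$ for some $c>0$, whereas the right side is at most $Ck^{1/2}$. This is a contradiction
for large $k$.
\end{remark}

\end{document}
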